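# Soundness and Completeness of Algebraic Hyperlogics by a Single Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the upper and lower algebraic hyperlogics of Cousot and Wang are sound and complete. It covers arbitrary hyperproperties of programs with unbounded nondeterminism, breaks, and nontermination. The published iteration rules need two corrections, without which the theorem is false.

In part I, we obtain the equations of the postcondition transformer from associativity and one distributive law. A single induction then proves soundness and completeness of both logics. The argument needs no continuity and no fixpoint transfer theorem.

In part II, we justify each correction by a counterexample and compare the proof with the original one.

## 1 Introduction

A hyperlogic proves properties of the whole semantics of a program, such as noninterference [1]. Cousot and Wang [5] define an upper and a lower hyperlogic over an algebraic domain, so that the same rules apply to traces, to relations, and to their abstractions. Their main theorem is that these rules are sound and complete [5, th. 7.5, and th. 7.8 for the lower logic]. Their proof carries the fixpoints of the semantics through two intermediate calculi and then derives each logic from the second calculus.

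In part I, we fix terminology (sect. 2), recall the semantics (sect. 3), and compute the transformer $\mathsf{post}$ (sect. 4). The computation treats the two fixpoints of a loop as opaque constants. We then prove the theorem (sect. 5). The key observation is that, by induction, a triple between singletons is derivable exactly when an equation holds. The premise of every rule except sequencing thereby becomes the definition of validity of its conclusion.

In part II, we examine the two points on which our statement departs from the published one (sect. 6).

1. The published iteration rules do not compose the infinite iterations with the precondition. This makes them unsound and incomplete, already for relations. We restore the missing term, which is present in [5, th. 5.5 and 6.4].
2. They express the loop invariant as a forward least fixpoint. This can be wrong under the stated hypothesis of right continuity. We use an invariant that is correct under that hypothesis, and even without it. We prove that it equals the forward fixpoint under two-sided continuity, which the appendix of [5] assumes at this step.

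So we cover every domain allowed by the original hypothesis, and we recover the published invariant wherever the original argument justifies it. We end by comparing the proofs (sect. 7) and discussing related work (sect. 8) and future work (sect. 9).

# Part I: Semantics, Transformer, and Proof Systems

## 2 Order-Theoretic Preliminaries

A poset is *increasing chain complete* when each nonempty increasing chain has a least upper bound. *Decreasing chain complete* is the dual notion. The only external result we use is the following, and it serves only to make the definitions meaningful.

**Proposition 2.1 (Existence of fixpoints [4, 12]).** *An increasing self-map $f$ of an increasing chain complete poset with a least element has a least fixpoint $\mathsf{lfp}\,f$. Dually, an increasing self-map of a decreasing chain complete poset with a greatest element has a greatest fixpoint $\mathsf{gfp}\,f$.*

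## 3 The Algebraic Semantics

This section restates the setting of [5, sect. 3] in lighter notation.

### 3.1 Syntax

The statements are

$$\mathtt S ::= \mathtt{x=A}\mid \mathtt{x=[}l,u\mathtt{]}\mid \mathtt{skip}\mid \mathtt B\mid \mathtt{break}\mid \mathtt{S;S}\mid \mathtt{if\ (B)\ S\ else\ S}\mid \mathtt{while\ (B)\ S}.$$

Tests $\mathtt B$ are closed under negation. They count as statements because the rules contain triples about them. We call the first four forms *primitive*.

Primitive statements and $\mathtt{break}$ have *size* 1. The size of a sequence is the sum of the sizes of its parts. The size of a conditional or a loop is 2 plus the sizes of its branches or body. Thus $\mathtt{B;S_1}$ and $\neg\mathtt{B;S_2}$ are smaller than $\mathtt{if\ (B)\ S_1\ else\ S_2}$, while $\neg\mathtt B$ and $\mathtt{B;S}$ are smaller than $\mathtt{while\ (B)\ S}$.

### 3.2 The Computational Domain

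**Definition 3.1 (Domain).** A domain consists of the following data.

- A join semilattice $\mathbb L_+$ of finite behaviors. It is increasing chain complete and has a least element $0$.
- A join semilattice $\mathbb L_\infty$ of infinite behaviors. It is decreasing chain complete and has a greatest element and a least element, also written $0$.
- Elements $1$ and $\mathsf{brk}$ of $\mathbb L_+$, and an element $k_{\mathtt S}\in\mathbb L_+$ for each primitive statement $\mathtt S$.
- A composition $xy$, defined for $x\in\mathbb L_+$ and $y$ of either sort, whose result has the sort of $y$.

The element $1$ is neutral on $\mathbb L_+$. For $x,y\in\mathbb L_+$, and $z,z'$ both of either sort, we require

$$(xy)z=x(yz),\qquad x(z\sqcup z')=xz\sqcup xz',\qquad x0=0. \tag{1}$$

Composition is *right upper continuous* if each map $y\mapsto xy$ on $\mathbb L_+$ preserves binary joins and joins of nonempty increasing chains. It is *left upper continuous* if each map $x\mapsto xy$ on $\mathbb L_+$ does. Including binary joins follows [5, def. 3.2.D.d.iii].

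**Remark 3.2.** The hypothesis of [5, th. 7.5 and 7.8] is a well-defined chain-complete domain with right upper continuous composition. Such a domain satisfies definition 3.1. As in the original proof, distributivity is understood for both sorts. The least element of $\mathbb L_\infty$ is already needed in [5] to give a semantics to assignments. ∎

By (1), $z\mapsto az$ is increasing in both sorts. Proposition 2.1 therefore defines, for each $a\in\mathbb L_+$,

$$a^*\triangleq\mathsf{lfp}\,(\lambda x\in\mathbb L_+.\ 1\sqcup ax),\qquad a^\omega\triangleq\mathsf{gfp}\,(\lambda z\in\mathbb L_\infty.\ az).$$

### 3.3 Semantics of Statements

Semantics and execution properties are both elements $X=\langle X_+,X_\infty,X_{br}\rangle$ of $\mathbb L\triangleq\mathbb L_+\times\mathbb L_\infty\times\mathbb L_+$. The components describe normal termination, nontermination, and exit by a break. Joins are componentwise. For $x\in\mathbb L_+$, we write $\widehat x\triangleq\langle x,0,0\rangle$. Composition on $\mathbb L$ is

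$$X\bullet Y\triangleq\langle X_+Y_+,\ \ X_\infty\sqcup X_+Y_\infty,\ \ X_{br}\sqcup X_+Y_{br}\rangle. \tag{2}$$

For a loop $\mathtt W=\mathtt{while\ (B)\ S}$, we always write

$$C\triangleq[\![\mathtt{B;S}]\!],\qquad a\triangleq C_+,\qquad t\triangleq k_{\neg\mathtt B}.$$

The semantics is

$$
\begin{aligned}
[\![\mathtt S]\!]&\triangleq\widehat{k_{\mathtt S}}\qquad(\mathtt S\text{ primitive})\\
[\![\mathtt{break}]\!]&\triangleq\langle0,0,\mathsf{brk}\rangle\\
[\![\mathtt{S_1;S_2}]\!]&\triangleq[\![\mathtt{S_1}]\!]\bullet[\![\mathtt{S_2}]\!]\\
[\![\mathtt{if\ (B)\ S_1\ else\ S_2}]\!]&\triangleq[\![\mathtt{B;S_1}]\!]\sqcup[\![\neg\mathtt{B;S_2}]\!]\\
[\![\mathtt W]\!]&\triangleq\langle a^*(t\sqcup C_{br}),\ \ a^*C_\infty\sqcup a^\omega,\ \ 0\rangle.
\end{aligned}\tag{3}
$$

## 4 The Transformer of Execution Properties

### 4.1 Equations of the Transformer

For $P\in\mathbb L$, define $\mathsf{post}[\![\mathtt S]\!]P\triangleq P\bullet[\![\mathtt S]\!]$. For a loop $\mathtt W$ entered with $P$, define

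$$I\triangleq P_+a^*,\qquad D\triangleq P_\infty\sqcup P_+a^\omega. \tag{4}$$

The invariant $I$ describes the executions that reach the loop head. The term $D$ describes those that diverged before the loop or that iterate forever.

**Lemma 4.1 (Equations of $\mathsf{post}$).** *In every domain,*

$$
\begin{aligned}
\mathsf{post}[\![\mathtt S]\!]P&=\langle P_+k_{\mathtt S},\ P_\infty,\ P_{br}\rangle\qquad(\mathtt S\text{ primitive})\\
\mathsf{post}[\![\mathtt{break}]\!]P&=\langle0,\ P_\infty,\ P_{br}\sqcup P_+\mathsf{brk}\rangle\\
\mathsf{post}[\![\mathtt{S_1;S_2}]\!]P&=\mathsf{post}[\![\mathtt{S_2}]\!](\mathsf{post}[\![\mathtt{S_1}]\!]P)\\
\mathsf{post}[\![\mathtt{if\ (B)\ S_1\ else\ S_2}]\!]P&=\mathsf{post}[\![\mathtt{B;S_1}]\!]P\sqcup\mathsf{post}[\![\neg\mathtt{B;S_2}]\!]P\\
\mathsf{post}[\![\mathtt{while\ (B)\ S}]\!]P&=\langle E_+\sqcup U_{br},\ U_\infty\sqcup D,\ P_{br}\rangle,
\end{aligned}
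$$

*where $E=\mathsf{post}[\![\neg\mathtt B]\!]\widehat I$ and $U=\mathsf{post}[\![\mathtt{B;S}]\!]\widehat I$.*

*Proof.* The first two equations follow from (2) and $x0=0$. For the next two, let $j\in\{\infty,br\}$ and expand by (1) and (2).

- Both $P\bullet(X\bullet Y)$ and $(P\bullet X)\bullet Y$ have first component $P_+X_+Y_+$ and $j$-component $P_j\sqcup P_+X_j\sqcup P_+X_+Y_j$.
- Both $P\bullet(X\sqcup Y)$ and $(P\bullet X)\sqcup(P\bullet Y)$ have first component $P_+X_+\sqcup P_+Y_+$ and $j$-component $P_j\sqcup P_+X_j\sqcup P_+Y_j$.

For the loop,

$$
\begin{aligned}
&P\bullet[\![\mathtt W]\!]\\
={}&\langle P_+a^*(t\sqcup C_{br}),\ P_\infty\sqcup P_+(a^*C_\infty\sqcup a^\omega),\ P_{br}\sqcup P_+0\rangle&&\text{[(2) and (3)]}\\
={}&\langle It\sqcup IC_{br},\ IC_\infty\sqcup D,\ P_{br}\rangle&&\text{[(1) and (4)]}.
\end{aligned}
$$

This is the claimed value, since $E=\langle It,0,0\rangle$ and $U=\langle Ia,IC_\infty,IC_{br}\rangle$ by (2). □

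### 4.2 Other Forms of the Loop Invariant

The next lemma is needed only to put $I$ in the form used in [5]. Let $a^0\triangleq1$ and $a^{n+1}\triangleq aa^n=a^na$.

**Lemma 4.2 (Forward form of the invariant).** *Let composition be right upper continuous, and let $a\in\mathbb L_+$.*

1. *For every $p\in\mathbb L_+$, we have $pa^*=\bigsqcup_{n\in\mathbb N}pa^n$.*
2. *Suppose that composition on $\mathbb L_+$ is also increasing in its left argument. Then $pa^*=\mathsf{lfp}\,(\lambda x.\ p\sqcup xa)$ holds for all $p$ if and only if $a^*a\sqsubseteq a^*$.*
3. *These equivalent conditions hold when composition is also left upper continuous.*

*Proof.* The join of a sequence is the join of the increasing chain of its finite partial joins. So it exists in $\mathbb L_+$, and upper continuous maps preserve it.

(1) The element $s=\bigsqcup_na^n$ satisfies $1\sqcup as=s$. Any solution of $x=1\sqcup ax$ is above each $a^n$, by induction on $n$. Hence $a^*=s$. Now compose with $p$ on the left.

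(2) For necessity, take $p=1$. Conversely, assume $a^*a\sqsubseteq a^*$. Since $a^{n+1}=a^na\sqsubseteq a^*a$, item 1 gives $a^*=1\sqcup a^*a$. Therefore $pa^*=p\sqcup(pa^*)a$. Any solution of $x=p\sqcup xa$ is above each $pa^n$, by induction on $n$, and so is above $pa^*$.

(3) A left upper continuous composition is increasing on the left, and $a^*a=\bigsqcup_na^{n+1}\sqsubseteq a^*$. □

For relations and for sets of finite traces, composition preserves unions in both arguments, so item 3 applies.

## 5 The Upper and Lower Logics of Hyperproperties

### 5.1 Definition of the Logics

Hyperproperties are arbitrary subsets $\mathcal P,\mathcal Q$ of $\mathbb L$. Their transformer is the direct image

$$\mathsf{Post}[\![\mathtt S]\!]\mathcal P\triangleq\{\mathsf{post}[\![\mathtt S]\!]P\mid P\in\mathcal P\}.$$

Let $\bowtie$ be $\subseteq$ for the upper logic and $\supseteq$ for the lower logic. The triple $\{\!|\mathcal P|\!\}\,\mathtt S\,\{\!|\mathcal Q|\!\}$ is *valid* when $\mathsf{Post}[\![\mathtt S]\!]\mathcal P\bowtie\mathcal Q$.

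### 5.2 The Proof Systems

Fix $\bowtie$ and write $\vdash$ for derivability. We abbreviate a derivable triple between singletons by

$$P\xrightarrow{\mathtt S}Q\quad\triangleq\quad\vdash\{\!|\{P\}|\!\}\,\mathtt S\,\{\!|\{Q\}|\!\}.$$

The rule for sequences is

$$\frac{\vdash\{\!|\mathcal P|\!\}\,\mathtt{S_1}\,\{\!|\mathcal M|\!\}\qquad\vdash\{\!|\mathcal M|\!\}\,\mathtt{S_2}\,\{\!|\mathcal Q|\!\}}{\vdash\{\!|\mathcal P|\!\}\,\mathtt{S_1;S_2}\,\{\!|\mathcal Q|\!\}}.\tag{5}$$

Every other statement $\mathtt T$ has the rule

$$\frac{\{Q\mid\exists P\in\mathcal P.\ R_{\mathtt T}(P,Q)\}\bowtie\mathcal Q}{\vdash\{\!|\mathcal P|\!\}\,\mathtt T\,\{\!|\mathcal Q|\!\}},\tag{6}$$

where $R_{\mathtt T}$ is given below, with $I$ and $D$ as in (4).

| $\mathtt T$ | $R_{\mathtt T}(P,Q)$ |
|---|---|
| primitive | $Q=\langle P_+k_{\mathtt T},\ P_\infty,\ P_{br}\rangle$ |
| $\mathtt{break}$ | $Q=\langle0,\ P_\infty,\ P_{br}\sqcup P_+\mathsf{brk}\rangle$ |
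| $\mathtt{if\ (B)\ S_1\ else\ S_2}$ | $\exists Q_1,Q_2.\ \ P\xrightarrow{\mathtt{B;S_1}}Q_1\ \wedge\ P\xrightarrow{\neg\mathtt{B;S_2}}Q_2\ \wedge\ Q=Q_1\sqcup Q_2$ |
| $\mathtt{while\ (B)\ S}$ | $\exists E,U,V.\ \ \widehat I\xrightarrow{\neg\mathtt B}E\ \wedge\ \widehat I\xrightarrow{\mathtt{B;S}}U\ \wedge\ \widehat I\xrightarrow{\mathtt{B;S}}V\ \wedge\ Q=\langle E_+\sqcup U_{br},\ V_\infty\sqcup D,\ P_{br}\rangle$ |

For $\subseteq$, the premise of (6) says that every $P\in\mathcal P$ and all witnesses of the listed triples give a result in $\mathcal Q$. This is the form of [5, th. 7.5]. For $\supseteq$, it says that every $Q\in\mathcal Q$ is obtained from some $P\in\mathcal P$ and some witnesses. This is the form of [5, th. 7.8].

In the iteration rules, the variables $P',P_e,Q_e,Q_b,Q_{\bot\ell},Q_{\bot b}$ of [5] are our $P,I,E_+,U_{br},V_\infty,D$. The selection of components is implicit there. Apart from notation, only the values of $I$ and $D$ differ (sect. 6).

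The upper rules contain triples on the left of an implication, so derivability needs a definition. We define it by recursion on size: a triple is derivable when the premises of an instance of its rule hold. This is legitimate because premises mention only smaller statements.

**Theorem 5.1 (Soundness and completeness).** *In every domain, and for both the upper and the lower logic, all statements $\mathtt T$ and all $\mathcal P,\mathcal Q\subseteq\mathbb L$ satisfy*

$$\vdash\{\!|\mathcal P|\!\}\,\mathtt T\,\{\!|\mathcal Q|\!\}\quad\Longleftrightarrow\quad\mathsf{Post}[\![\mathtt T]\!]\mathcal P\bowtie\mathcal Q.$$

*If composition is right upper continuous, the invariant in the iteration rule is $I=\bigsqcup_nP_+a^n$. If it is upper continuous on both sides, then $I=\mathsf{lfp}\,(\lambda x.\ P_+\sqcup xa)$, as in [5].*

### 5.3 Proof of Soundness and Completeness

*Proof of theorem 5.1.* The two descriptions of $I$ are given by lemma 4.2. We prove the equivalence by induction on the size of $\mathtt T$.

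*Sequences.* Let $\mathtt T=\mathtt{S_1;S_2}$. Then

$$
\begin{aligned}
&\vdash\{\!|\mathcal P|\!\}\,\mathtt T\,\{\!|\mathcal Q|\!\}\\
\Leftrightarrow{}&\exists\mathcal M.\ \mathsf{Post}[\![\mathtt{S_1}]\!]\mathcal P\bowtie\mathcal M\ \wedge\ \mathsf{Post}[\![\mathtt{S_2}]\!]\mathcal M\bowtie\mathcal Q&&\text{[(5), induction hypothesis]}\\
\Leftrightarrow{}&\mathsf{Post}[\![\mathtt{S_2}]\!](\mathsf{Post}[\![\mathtt{S_1}]\!]\mathcal P)\bowtie\mathcal Q&&\text{[see below]}\\
\Leftrightarrow{}&\mathsf{Post}[\![\mathtt T]\!]\mathcal P\bowtie\mathcal Q&&\text{[lemma 4.1]}.
\end{aligned}
$$

In the middle step, $\Rightarrow$ holds because direct images preserve $\bowtie$ and $\bowtie$ is transitive. For $\Leftarrow$, take $\mathcal M=\mathsf{Post}[\![\mathtt{S_1}]\!]\mathcal P$.

*All other statements.* An inclusion between singletons, in either direction, is an equality. So for each $\mathtt S$ smaller than $\mathtt T$, the induction hypothesis gives

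$$X\xrightarrow{\mathtt S}Y\quad\Leftrightarrow\quad\{\mathsf{post}[\![\mathtt S]\!]X\}\bowtie\{Y\}\quad\Leftrightarrow\quad Y=\mathsf{post}[\![\mathtt S]\!]X.$$

The witnesses in the table therefore exist and are unique. Substituting their values into the expression for $Q$ gives the right-hand side of the equation for $\mathtt T$ in lemma 4.1. Hence

$$R_{\mathtt T}(P,Q)\quad\Leftrightarrow\quad Q=\mathsf{post}[\![\mathtt T]\!]P.$$

The premise of (6) is thus exactly $\mathsf{Post}[\![\mathtt T]\!]\mathcal P\bowtie\mathcal Q$. □

**Remark 5.2 (Positive premises).** The upper premise of (6) may be replaced by $\forall P\in\mathcal P.\ \exists Q\in\mathcal Q.\ R_{\mathtt T}(P,Q)$. The proof is unchanged, since the two premises agree when $R_{\mathtt T}$ is the graph of a total function. All triples then occur positively, and the upper system becomes an ordinary inductive definition. ∎

# Part II: Comparison with the Published Rules and Proof

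## 6 Necessity of the Two Corrections

The published iteration rules use

$$I'\triangleq\mathsf{lfp}\,(\lambda x.\ P_+\sqcup xa)\qquad\text{and}\qquad D'\triangleq a^\omega$$

in place of $I$ and $D$. In both examples below the loop body contains no loop, so theorem 5.1 determines the triples in the premise. The rule then associates a single result $Q'$ with $P$.

Suppose that $Q'$ differs from $Q=\mathsf{post}[\![\mathtt W]\!]P$. From the precondition $\{P\}$, the rule then derives the invalid postcondition $\{Q'\}$ and cannot derive the valid postcondition $\{Q\}$. Both logics are then unsound and incomplete.

### 6.1 Infinite Iterations Depend on the Precondition

**Counterexample 6.1.** Take the relational domain $\mathbb L_+=\wp(\mathbb Z\times\mathbb Z)$, $\mathbb L_\infty=\wp(\mathbb Z\times\{\bot\})$, where a state is the value of `y`. Let $\mathtt W$ be `while (y!=0) y=y-1`. Then

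$$a=\{(n,n-1)\mid n\neq0\},\qquad t=\{(0,0)\},\qquad C_\infty=C_{br}=\emptyset.$$

Start from $P=\widehat t$, so that the body is never executed. Since $ta=\emptyset$, lemma 4.2 gives $I=I'=t$. Also $D=ta^\omega=taa^\omega=\emptyset$. Hence $Q=\langle t,\emptyset,\emptyset\rangle$.

However, $\{(n,\bot)\mid n<0\}$ is a fixpoint of $z\mapsto az$, so $a^\omega\neq\emptyset$. The published rule yields $Q'=\langle t,a^\omega,\emptyset\rangle\neq Q$. ∎

### 6.2 Right Continuity Does Not Justify the Forward Fixpoint

**Counterexample 6.2.** Let $\mathbb L_+$ consist of the increasing self-maps of $\wp(\{1,2,3\})$ that fix $\emptyset$, ordered pointwise. Put $xy\triangleq y\circ x$, with the identity map $\mathrm{id}$ as unit, and let $\mathbb L_\infty=\{0\}$.

The laws (1) hold, $0x=0$, and composition is increasing in both arguments. Both lattices are finite, so they are complete and composition is right upper continuous. The hypothesis of [5, th. 7.5] is therefore met.

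Interpret $\mathtt B$ by $s\mapsto s\cap\{1,2\}$ and $\neg\mathtt B$ by $t(s)=s\cap\{3\}$. Interpret an assignment $\mathtt S$ by

$$h(s)\triangleq\begin{cases}\{2,3\}&\text{if }\{1,2\}\subseteq s,\\ \{2\}&\text{if }1\in s\text{ and }2\notin s,\\ \emptyset&\text{if }1\notin s.\end{cases}$$

For $\mathtt{while\ (B)\ S}$ we have $a=h$ and $a^2=0$. Start from $P=\widehat{\mathrm{id}}$. By lemma 4.2, $I=\mathrm{id}\sqcup h$, so $I(\{1\})=\{1,2\}$.

On the other hand, $I'(s)=s\cup h(I'(s))$. So $I'(\{1\})$ contains $1$, hence $2$, hence $3$. It follows that

$$Q_+(\{1\})=t(I(\{1\}))=\emptyset,\qquad Q'_+(\{1\})=t(I'(\{1\}))=\{3\}.$$

Here $D=D'$, so this failure is independent of the first one. The example also shows that the equality of forward and backward fixpoints in [5, lemma 3.9] needs more than right continuity. ∎

## 7 Comparison of the Proofs

The original proof goes through the stages in the left column.

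| In [5] | Here |
|---|---|
| Ordinal powers and three transfinite inductions relate forward and backward iteration (lemmas 3.7–3.9). | Not needed for soundness or completeness. Lemma 4.2 recovers the forward form by induction on integers. |
| Two fixpoint transfer lemmas lead to the $\mathsf{post}$ calculus (th. 5.5 and its proof). | Lemma 4.1 expands products using (1). |
| Fixpoints are lifted to posets of singletons to build a $\mathsf{Post}$ calculus (prop. 6.3, th. 6.4). | Only the definition of $\mathsf{Post}$ as a direct image is used. |
| Auxiliary results on singleton triples (7.2–7.4) support calculations for each construct and each logic. | One induction with two cases covers both logics. |

The simplification also removes hypotheses. The transfer lemma for greatest fixpoints in [5] assumes right lower continuity, which, as that paper observes, fails for infinite traces and for relations. Lemma 4.1 uses no property of $a^\omega$, so it applies to both.

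## 8 Related Work

The semantics, the logics, and the idea of decomposing hyperproperties into singletons in the rules are those of Cousot and Wang [5]. Theirs is the only earlier proof for these proof systems that we know of.

Case analysis on singleton preconditions also underlies the completeness of Hyper Hoare Logic, due to Dardinier and Müller [7]. Choosing the strongest postcondition as the intermediate assertion goes back to Cook [3]. Related completeness theorems are known for Outcome Logic [14], its extension to nontermination [11], the abstract logic of Baldan, Bruni, Ranzato, and Rigo [15], and Relational Hyper Hoare Logic [6]. These concern other proof systems. In particular, the systems of [7, 14, 15] have consequence rules and existential or join rules, which (5) and (6) do not need.

The algebraic style and the notations $a^*$ and $a^\omega$ come from Kleene algebra [9] and omega algebra [2]. Möller [13] studies such algebras with one-sided distributivity, and Kozen [10] treats breaks algebraically. Lemma 4.2 adapts the standard argument for star-continuous Kleene algebras. Counterexample 6.2 is an instance of the gap, shown by Kam and Ullman [8], between the solution over all paths and the fixpoint solution of a nondistributive data flow problem.

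## 9 Conclusion and Future Work

With corrected iteration rules, both algebraic hyperlogics are sound and complete in every domain satisfying definition 3.1. Continuity matters only for rewriting the loop invariant as a join of iterates or as a forward fixpoint.

We have not considered the specialized rules for restricted classes of hyperproperties in part III of [5]. It would be useful to determine which of them also hold without continuity.
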